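\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Affine embeddings of homogeneous spaces\\ of linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\kk}{\Bbbk}
\newcommand{\AF}{\textup{(AF)}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
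\newtheorem{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
Let $G/H$ be a quasiaffine homogeneous space of a connected linear
algebraic group, where neither $G$ nor $H$ need be reductive. In
characteristic zero we determine when every affine embedding of $G/H$
has finitely many orbits, and we find the largest modality of an affine
embedding. If a non-trivial affine embedding exists, this number is $c$
or $c-1$, where $c$ is the complexity of $G/H$ under a Levi subgroup.
This alternative is proved in every characteristic, and extended to
groups without Levi subgroups.
\end{abstract}

\section{Introduction.}

Let $G$ be a connected linear algebraic group over an algebraically
closed field $\kk$, of characteristic zero unless stated otherwise. Let
$H\subseteq G$ be an \emph{observable} subgroup, so that $G/H$ is
quasiaffine. An \emph{affine embedding} is an equivariant open immersion
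$G/H\hookrightarrow X$ into an irreducible affine $G$-variety. Its
\emph{modality} is the maximum of $\trdeg\kk(Y)^G$ over all irreducible
$G$-stable subvarieties $Y\subseteq X$. Following~\cite{at}, we write
$a_G(G/H)$ for the largest modality of an affine embedding. This number
vanishes exactly when $G/H$ has the property
\begin{center}
{\AF}\quad\itshape Every affine embedding of $G/H$ consists of finitely
many $G$-orbits.
\end{center}

The simplest reason for {\AF} is that $G/H$ may be \emph{affinely
closed}, i.e.\ have no affine embedding other than itself. Such spaces
are known. Let $G^u$ be the unipotent radical of $G$.

\begin{theorem}[Luna~\cite{lu}, Arzhantsev--Tennova~\cite{ate}]
\label{closed}
The space $G/H$ is affinely closed if and only if the image of $H$ in
$G/G^u$ is reductive and has finite index in its normalizer.
\end{theorem}

Fix a Levi subgroup $L\subseteq G$ and a Borel subgroup $B_L\subseteq L$.
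By the \emph{complexity} of $G/H$ we mean
$$
c=c(G/H)=\trdeg\kk(G/H)^{B_L}.
$$
Our starting point is the following result.

\begin{theorem}[Arzhantsev--Timashev~{\cite[Th.\,3, Th.\,5]{at}}, see
also~\cite{ar1}]\label{old}
Suppose that $G$ and $H$ are reductive and $N_G(H)/H$ is infinite. Then
$a_G(G/H)=\max c(G/H_1)$, where $H_1/H$ ranges over the one-dimensional
tori of $N_G(H)/H$. Thus {\AF} holds if and only if all the spaces
$G/H_1$ are spherical.
\end{theorem}

For reductive $G$ the formula remains true for any observable $H$ such
that $N_G(H)/H$ contains a non-trivial torus~\cite{ar2}. But for
non-reductive $H$ this group may have a unipotent identity
component~\cite{at} or be finite~\cite{at2}, and the description of all
quasiaffine spaces with {\AF} was left open in~\cite{at}. If $G$ is not
reductive, the criterion of Theorem~\ref{old} fails in both directions.

\begin{example}[cf.~\cite{po3}]
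Let $G=T\ltimes\Ga$, where $T=\kk^*$, and let $H=\{e\}$. If $G$ is the
group of transformations $(x,y)\mapsto(tx,y+ux)$ of the plane, then
$c(G/T)=0$, but the plane is an embedding of $G$ with a line of fixed
points. If $G=T\times\Ga$, then $c(G/T)=1$, but every embedding of $G$
has finitely many orbits.
\end{example}

The purpose of this paper is to remove both reductivity assumptions.
Consider the isotypic decomposition of $A=\kk[G/H]$ under $L$,
$$
A=\bigoplus_{\lambda\in\Xi_+}A_\lambda ,
$$
where $\Xi_+$ is the semigroup of highest weights occurring in $A$. Let
$\Xi$ be the lattice generated by $\Xi_+$.

\begin{definition}
A \emph{tail} is a non-zero weight $\lambda+\mu-\gamma$ such that
$A_\lambda A_\mu$ has a non-zero projection to $A_\gamma$. A \emph{shift}
is a weight $\gamma-\lambda$ such that $\g^uA_\lambda$ has a non-zero
projection to $A_\gamma$. A weight $\lambda\in\Xi_+$ is \emph{full} if
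the ratios of highest vectors in $A_\lambda$ generate a field of
transcendence degree~$c$.
\end{definition}

Every shift is a weight of the $L$-module $\g^u$, so there are finitely
many shifts. If $c=1$, the full weights are those of multiplicity at
least two.

\begin{definition}\label{crit}
A linear function $\nu:\Xi\to\QQ$ is \emph{critical} if it is
\begin{enumerate}
\item[(C1)] non-positive on all tails;
\item[(C2)] positive on all shifts;
\item[(C3)] positive on some element of $\Xi_+$;
\item[(C4)] zero on some full weight.
\end{enumerate}
\end{definition}

We can now state the classification.

\begin{theorem}\label{main}
Let $G$ be any connected linear algebraic group and $H$ any observable
subgroup. Then $G/H$ has property {\AF} if and only if one of the
following holds:
\begin{enumerate}
\item[\rm(1)] the image of $H$ in $G/G^u$ is reductive and has finite
index in its normalizer;
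\item[\rm(2)] $c=0$;
\item[\rm(3)] $c=1$ and there is no critical function.
\end{enumerate}
\end{theorem}

It is a special case of a formula for the modality.

\begin{theorem}\label{modal}
Suppose that $G/H$ is not affinely closed. Then $a_G(G/H)=c$ if a
critical function exists, and $a_G(G/H)=c-1$ otherwise.
\end{theorem}

For affine homogeneous spaces the answer can again be given by
one-dimensional tori, which now commute only with~$L$. We regard the
elements of $\g^u$ as vector fields on $G/H$.

\begin{theorem}\label{torus}
Suppose that $G/H$ is not affinely closed, and that $G/H$ is affine or
$G$ is reductive. Then $a_G(G/H)=c$ if and only if there is an action of
$\kk^*$ on $G/H$ commuting with $L$ such that
\begin{enumerate}
\item[\rm(T1)] it has no fixed points;
\item[\rm(T2)] the complexity of $G/H$ under $L\times\kk^*$ equals $c$;
\item[\rm(T3)] $\lim_{s\to0}s\cdot\xi=0$ for every vector field
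$\xi\in\g^u$.
\end{enumerate}
\end{theorem}

For reductive $G$, such an action amounts to an extension $H_1$ with
$c(G/H_1)=c$, as in Theorem~\ref{old}. Theorem~\ref{torus} is false for
arbitrary pairs $(G,H)$, see Example~\ref{counter}. Here are three
explicit consequences.

\begin{corollary}\label{group}
Suppose that $G$ is not unipotent, and let $U$ be a maximal unipotent
subgroup of $G$. If the center of $L$ contains a non-trivial
one-parameter subgroup all of whose weights on $\g^u$ are positive, then
$a_G(G)=\dim U$. Otherwise $a_G(G)=\dim U-1$.
\end{corollary}

\begin{corollary}\label{all}
Every orbit closure in every affine $G$-variety consists of finitely many
orbits if and only if $G$ is a unipotent group, a torus, the direct
product of a torus and $\Ga$, $SL(2)$, or $PSL(2)$.
\end{corollary}

\begin{corollary}\label{solv}
Let $G$ be solvable with maximal torus $T$, and let it act faithfully on
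$G/H$. If $HG^u=G$, then $a_G(G/H)=0$. Otherwise $a_G(G/H)$ equals
$\dim G/H-\dim T$ if the $T$-weights of $\g^u$ lie in an open half-space,
and $\dim G/H-\dim T-1$ if they do not.
\end{corollary}

For reductive $G$, Corollary~\ref{group} is \cite[Cor.\,3]{at}.
Corollary~\ref{all} is the affine counterpart of a theorem of
V.~L.~Popov~\cite{po3}: the groups with finitely many orbits in every
orbit closure in every $G$-variety are the tori and their direct products
with~$\Ga$.

In positive characteristic $G$ may have no Levi subgroup. In
Section~\ref{contr} we define $c(G/H)$ for all $G$, by degenerating to an
action of $G/G^u$. The definition agrees with the one above whenever $L$
exists. In Section~\ref{bounds} we prove

\begin{theorem}\label{anychar}
Let $\kk$ have arbitrary characteristic. If $H$ fixes no highest vector
(with respect to any Borel subgroup) of a non-trivial simple $G$-module,
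then $G/H$ is affinely closed. Otherwise it is not, and
$$
c(G/H)-1\le a_G(G/H)\le c(G/H).
$$
\end{theorem}

In positive characteristic we distinguish the two values only in terms
of invariant valuations (Propositions~\ref{formula} and~\ref{levi}).
Theorems~\ref{main} and~\ref{modal} are proved in Section~\ref{pmain},
Theorem~\ref{torus} in Section~\ref{tori}, and the corollaries in
Section~\ref{appl}.

The construction of Section~\ref{contr} combines two known ideas: the
contraction to a horospherical action, due to Popov~\cite{po2} (see
\cite{gr} for positive characteristic), and making a valuation invariant
by a generic translation~\cite{lv}. Central valuations were studied by
F.~Knop~\cite{kn1,kn2} and applied to {\AF} in~\cite{at}. For $c=0$,
G.~Pezzini~\cite{pe} describes the cone of $G$-invariant valuations of an
affine variety through the multiplication and the $G$-action; conditions
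(C1) and (C2) are of this kind.

\subsubsection*{Notation and conventions}

$B$ is a Borel subgroup of $G$ and $U$ is its unipotent radical, so that
$G^u\subseteq U$;\\
$B_L=B\cap L$, and $T$ is a maximal torus of $B_L$;\\
$A=\kk[G/H]$, $K=\kk(G/H)=\Quot A$, and $n=\dim G/H$.

Eigenvectors are non-zero. Valuations are real-valued and trivial
on~$\kk$, and $v(0)=\infty$. Gothic letters stand for Lie algebras.

\section{Contractions and complexity.}\label{contr}

In this section and the next one the characteristic is arbitrary.

By a \emph{$G$-algebra} we mean an integral domain $R$ of finite
transcendence degree over $\kk$ with a rational $G$-action. Put
$$
b(R)=\trdeg(\Quot R)^B .
$$
This number does not change in an algebraic extension of $G$-algebras,
because the minimal polynomial of an invariant has invariant
coefficients.

An \emph{$m$-frame} in $R$ is a tuple $f_0,\dots,f_m$ of $B$-eigenvectors
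of the same weight which satisfy no non-trivial homogeneous polynomial
relation. Equivalently, the ratios $f_i/f_0$, $i\ge1$, are algebraically
independent. The Lie--Kolchin theorem, applied to an ideal of common
denominators, shows that $b(R)\ge m$ if and only if $R$ contains an
$m$-frame. If $R$ is graded by $G$-submodules, then one can select an
$m$-frame among the homogeneous components of a given one.

A valuation $v$ of a domain $R$ defines a filtration
$R_{\ge s}=\{f\mid v(f)\ge s\}$ and a graded domain
$\gr_vR=\bigoplus_s\gr_v^sR$, where $\gr_v^sR=R_{\ge s}/R_{>s}$. Let
$\ini_vf$ denote the initial form of $f\ne0$. We call $v$
\emph{Abhyankar} if $\trdeg\gr_vR=\trdeg R$. The order along a prime
divisor is an example. For a subalgebra $R'\subseteq R$, elements whose
initial forms are algebraically independent over $\gr_vR'$ are
algebraically independent over $R'$. Hence
$$
\trdeg_{\gr_vR'}\gr_vR\le\trdeg_{R'}R,\qquad \trdeg\gr_vR'\le\trdeg R',
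$$
and the Abhyankar property passes to subalgebras.

We use the following standard fact. For a reductive group $G$ and a
surjection $R_1\to R_2$ of commutative algebras with rational $G$-action,
each element of $R_2^U$ has a power lying in the image of $R_1^U$. It
follows from geometric reductivity and the isomorphism
$R^U\cong(R\otimes\kk[G/U])^G$, see~\cite{gr}. The next lemma is
essentially contained in~\cite{kn1}.

\begin{lemma}\label{red}
Let $G$ be reductive and let $v$ be an invariant valuation of a
$G$-algebra $R$. Then some power of each homogeneous $B$-eigenvector in
$\gr_vR$ is the initial form of a $B$-eigenvector in $R$. If $v$ is
Abhyankar, then $b(\gr_vR)=b(R)$.
\end{lemma}

\begin{proof}
For an eigenvector of degree $s$, apply the above fact to the surjection
$\bigoplus_{k\ge0}R_{\ge ks}\to\bigoplus_{k\ge0}\gr_v^{ks}R$, and take the
component of the required degree and weight. Thus a frame of homogeneous
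elements lifts, after raising to a power, to a frame in $R$, and
$b(\gr_vR)\le b(R)$. If $v$ is Abhyankar, then so is its restriction to
$F=(\Quot R)^B$. The inclusion $\gr_vF\subseteq(\Quot\gr_vR)^B$ gives the
opposite inequality.
\end{proof}

\begin{definition}
A \emph{contraction} is a $G$-invariant Abhyankar valuation $v$ of $A$
such that $G^u$ acts trivially on $\gr_vA$.
\end{definition}

\begin{proposition}\label{compl}
Contractions exist, and the number $b(\gr_vA)$ is the same for all
contractions $v$. If $G$ has a Levi subgroup $L$, this number equals
$\trdeg K^{B_L}$.
\end{proposition}

We take this number as the definition of $c=c(G/H)$ in general. The proof
depends on a family of valuations, which is also our tool for
constructing embeddings.

A central series of $U$ with quotients $\Ga$ provides coordinates,
$\kk[U]=\kk[z]=\kk[z_1,\dots,z_r]$, in which $z_i(u'u)-z_i(u)$ is a
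polynomial in $z_1(u),\dots,z_{i-1}(u)$ with coefficients regular in~$u'$.
Successively assign to each $z_i$ a positive integer degree greater than
the degree of this polynomial. Then left translations do not change the
leading form of any element of $\kk[U]$.

Put $D=\kk[G]\otimes\kk[U]\otimes A$, and let $G$ act on $D$ by left
translations in the first factor. We regard $A$ as a $G$-subalgebra of
$D$ by means of the map
$$
f\mapsto f^*,\qquad f^*(g,u,x)=f(gux).
$$
Let $v$ be a $G$-invariant valuation of $A$. Extend it to
$\kk[G]\otimes A$ using the filtration $\kk[G]\otimes A_{\ge s}$. For
$F=\sum F_\alpha z^\alpha\in D$, where $F_\alpha\in\kk[G]\otimes A$, and
for $t\in[0,1]$, put
\begin{equation}\label{vt}
v_t(F)=\min_{F_\alpha\ne0}\bigl(t\,v(F_\alpha)-(1-t)\deg z^\alpha\bigr).
\end{equation}
The associated graded algebra is
$$
D_t=\kk[G]\otimes\kk[z]\otimes\gr_vA\quad(t>0),\qquad
D_0=\kk[G]\otimes\kk[z]\otimes A .
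$$
It is a domain, so $v_t$ is a $G$-invariant valuation, and $v_t$ is
Abhyankar if $v$ is. Write $\ini_t$ for $\ini_{v_t}$, and put
$A(t)=\gr_{v_t}A\subseteq D_t$. The algebra $A(0)$ does not depend on~$v$.
Since $v$ is invariant, we have $v_1=v$ on $A$, and
$\ini_1f=(\ini_vf)^*$ for $f\in A$. Here the map $*$ is defined for
$\gr_vA$, as for any $G$-algebra, by the same formula.

\begin{lemma}\label{horo}
If $t<1$, then $G^u$ acts trivially on $A(t)$, and the ratio of any two
$B$-eigenvectors of the same weight in $A(t)$ is $G$-invariant.
\end{lemma}

\begin{proof}
For $u'\in U$, the substitution $(g,u,x)\mapsto(gu'^{-1},u'u,x)$ fixes
every $f^*$ and preserves $v_t$. Since $t<1$, it acts on $D_t$ by a right
translation in the first factor and trivially on the other two. Therefore
$A(t)\subseteq\kk[G/U]\otimes C$, where $C$ is a domain with trivial
$G$-action. The group $G^u$ acts trivially on $G/U$. Moreover, $B$ has an
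open orbit in $G/U$, so that $B$-eigenvectors of a given weight in
$\kk[G/U]$ are proportional. Hence the ratios in question belong to
$\Quot C$.
\end{proof}

Let us see how initial forms vary as $t$ approaches $t_0\in[0,1]$ from
one side. Among the terms giving the minimum in~\eqref{vt} at $t_0$, the
minimum for slightly smaller $t$ is given by those with largest
$\deg z^\alpha$. For slightly larger $t$ it is given by those with
smallest $v(F_\alpha)$. Let $v'$ be the valuation of $D_{t_0}$ induced by
$-\deg$ in the first case and by $v$ in the second. Then
$\gr_{v'}D_{t_0}=D_t$, and for each non-zero $F\in D$
\begin{equation}\label{limit}
\ini_tF=\ini_{v'}\ini_{t_0}F
\end{equation}
if $t$ is close enough to $t_0$ on the chosen side. The valuation $v'$ is
$G$-invariant, its filtration consists of graded subspaces, and it is
Abhyankar if $v$ is.

\begin{proof}[\bf Proof of Proposition~\ref{compl}]
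By Lemma~\ref{horo}, $v_0$ is a contraction. Let $v$ be any contraction.
Then $A(t)$ is a $G/G^u$-algebra of transcendence degree $n$ for all
$t\in[0,1]$. We claim that $b(A(t))$ is locally constant.

Fix $t_0$ and a side, and put $A'=\gr_{v'}A(t_0)$. Then $\trdeg A'=n$, and
$b(A')=b(A(t_0))$ by Lemma~\ref{red}. Choose a finitely generated
$G$-subalgebra $A''\subseteq A'$ of transcendence degree $n$. As $A'$ is
spanned by the elements $\ini_{v'}\ini_{t_0}f$, $f\in A$,
formula~\eqref{limit} gives $A''\subseteq A(t)$ for $t$ close to $t_0$ on
that side. Both $A'$ and $A(t)$ are algebraic over $A''$, whence
$b(A(t))=b(A'')=b(A')$. This proves the claim. Consequently
$b(\gr_vA)=b(A(1))=b(A(0))$ does not depend on~$v$.

If $L$ exists, then $B=B_LG^u$, and the last assertion is Lemma~\ref{red}
for the group~$L$.
\end{proof}

\section{Proof of Theorem~\ref{anychar}.}\label{bounds}

We first deal with affinely closed spaces, combining the argument
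of~\cite{ate} with Bogomolov's theorem \cite[Th.\,7.6]{gr}. The latter
says that if a non-zero vector in a finite-dimensional module over a
connected reductive group has $0$ in its orbit closure, then its
stabilizer fixes a highest vector of a non-trivial simple module.

\begin{lemma}\label{bog}
The space $G/H$ has a non-trivial affine embedding if and only if $H$
fixes a highest vector of a non-trivial simple $G$-module.
\end{lemma}

\begin{proof}
The ideal of the boundary of a non-trivial affine embedding $X$ contains
a non-zero finite-dimensional $G$-submodule $E$ with trivial action of
$G^u$. The morphism $X\to E^*$ sends the boundary to $0$ and the base
point to a non-zero $H$-fixed vector. Now apply Bogomolov's theorem to
$G/G^u$.

Conversely, let $y$ be such a highest vector. Realize $G/H$ as an orbit
$Gx$ in a $G$-module. The orbit of $(y,\,x\otimes y^{\otimes k})$ is again
isomorphic to $G/H$. For large $k$, a one-parameter subgroup acting on $y$
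with positive weight takes this point to $0$ in the limit.
\end{proof}

\begin{lemma}\label{degree}
Let $f$ be a $B$-eigenvector in a $G$-algebra $R$. Then the degree of
$f^*\in\kk[G]\otimes\kk[z]\otimes R$ in $z$ depends only on the weight
of~$f$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the weight, and write $f(gx)=\sum\phi_j(g)f_j(x)$ with
linearly independent $f_j\in R$. The span $E\ne0$ of the $\phi_j$ is
stable under right translations and lies in
$$
E_\lambda=\{\phi\in\kk[G]\mid\phi(bg)=\lambda(b)^{-1}\phi(g)
\text{ for all }b\in B\}.
$$
The formula $\delta(\phi)=-\deg_u\phi(gu)$ defines a valuation of
$\kk(G)$, and $-\deg f^*=\min_E\delta$. The restriction of $\delta$ to
$\kk(B\backslash G)$ has a center on the complete variety $B\backslash G$.
Take a point $Bg$ of the center and $\phi\in E$ with $\phi(g)\ne0$. For
every $\phi'\in E_\lambda$ the function $\phi'/\phi$ is regular at $Bg$,
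so $\delta(\phi')\ge\delta(\phi)$. Thus
$\min_E\delta=\min_{E_\lambda}\delta$.
\end{proof}

Call a valuation of $A$ \emph{admissible} if it is $G$-invariant,
$\QQ$-valued, and positive on some non-zero element of $A$.

\begin{proposition}\label{formula}
If $G/H$ is not affinely closed, then
$$
a_G(G/H)=\max_v b(\gr^0_vA),
$$
where $v$ ranges over the admissible valuations. The maximum is attained
at a contraction.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $v$ be admissible, and let $f_0,\dots,f_m$ be a frame
in $\gr_v^0A$. We show that for rational $t<1$ close to $1$ the valuation
$v_t$ is admissible and $\gr^0_{v_t}A$ contains an $m$-frame.

Admissibility follows from the continuity of $v_t(h)$ in $t$. By
Lemma~\ref{degree}, all the $f_i^*$ have the same degree $d\ge0$.
By~\eqref{limit}, their leading forms $F_i$ belong to $A(t)$. They are
$B$-eigenvectors of the same weight, homogeneous of degree
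$-(1-t)d\le0$. If $p\ne0$ is a homogeneous polynomial of degree $k$, then
$p(f_0,\dots,f_m)$ and $f_0^k$ are eigenvectors of the same weight.
Lemma~\ref{degree} gives $\deg p(f_0^*,\dots,f_m^*)=kd$, which means that
$p(F_0,\dots,F_m)\ne0$. So the $F_i$ form a frame. As $v_t$ is admissible,
$A(t)$ contains a homogeneous $B$-eigenvector $F_+$ of positive degree.
For suitable integers $k>0$ and $l\ge0$, the elements $F_i^kF_+^l$ form a
frame of degree zero.

\emph{Step 2.} We deduce that $a_G(G/H)\ge m$. Filter $A$ by $v_t$, and
take $h\ne0$ in $A_{>0}$. For each $f\in A$ we have $h^kf\in A_{\ge0}$ if
$k$ is large, so $\Quot A_{\ge0}=K$. Choose a finitely generated
$G$-subalgebra $R\subseteq A_{\ge0}$ with quotient field $K$ which
contains representatives of the frame found in Step~1. The morphism
$G/H\to X=\Spec R$ is birational and equivariant. By homogeneity it is an
open immersion. The prime ideal $R\cap A_{>0}$ defines a $G$-stable
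subvariety $Y\subset X$, and $\kk[Y]\subseteq\gr^0_{v_t}A$ contains the
frame. By Lemma~\ref{horo}, $\trdeg\kk(Y)^G\ge m$.

\emph{Step 3.} Choose an affine embedding $X$ and a closed irreducible
$G$-stable subvariety $Y\ne X$ with $\trdeg\kk(Y)^G=a_G(G/H)$. (If this
number is zero, take a boundary component of any non-trivial embedding.)
The normalized blow-up of $X$ along $Y$ contains a $G$-stable prime
divisor dominating $Y$. The order $v$ along this divisor is admissible
and Abhyankar, and $\kk[Y]\subseteq\gr_v^0A$. Hence
$b(\gr_v^0A)\ge a_G(G/H)$, and the formula is proved. By Step~1 the
maximum is also attained at some $v_t$ with $t<1$, which is a
contraction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{anychar}]
By Lemma~\ref{bog}, it remains to prove the inequalities for a space
which is not affinely closed. For a contraction $v$ we have
$b(\gr^0_vA)\le b(\gr_vA)=c$, so the upper bound follows from
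Proposition~\ref{formula}.

For the lower bound we may assume that $c\ge1$. Fix an admissible
contraction $v$. Let $J_+$ (resp.\ $J_-$) be the set of $t\in[0,1)$ such
that $v_t$ takes a positive (resp.\ negative) value on $A\setminus\{0\}$.
Both sets are open in $[0,1)$, and they cover it. Indeed, if $v_t$ were
trivial on $A$, then $A\cong A(t)$, and Lemma~\ref{horo} would give
$c=b(A(t))=\trdeg K^G=0$. Furthermore, $J_+$ contains all $t$ close to $1$
and does not contain $0$. By connectedness, the open set $J_+\cap J_-$ is
non-empty. Choose a rational $t$ in it.

The algebra $A(t)$ contains homogeneous $B$-eigenvectors $F_+$ and $F_-$
of positive and negative degree. Since $v_t$ is a contraction, it also
contains a frame $F_0,\dots,F_c$ of homogeneous elements. All degrees are
rational, so there are $c-1$ algebraically independent Laurent monomials
$\mu_1,\dots,\mu_{c-1}$ of degree zero in the ratios $F_i/F_0$.
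Multiplying $1,\mu_1,\dots,\mu_{c-1}$ by a large power of $F_0\cdots F_c$,
we get a $(c-1)$-frame in a single homogeneous component of $A(t)$. Raise
its elements to a suitable power and multiply them by a power of $F_+$ or
$F_-$ to make their degree zero. Proposition~\ref{formula} now gives
$a_G(G/H)\ge c-1$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{modal}.}\label{pmain}

The following statement is still valid in any characteristic.

\begin{proposition}\label{levi}
Suppose that $G$ has a Levi subgroup $L$ and that $G/H$ is not affinely
closed. Then $a_G(G/H)=c$ if and only if there is an admissible valuation
$w$ such that
\begin{enumerate}
\item[\rm(a)] $w$ is trivial on $K^{B_L}$;
\item[\rm(b)] $G^u$ acts trivially on $\gr_wA$;
\item[\rm(c)] $w$ vanishes on the elements of some $c$-frame of the
$L$-algebra $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given such a $w$, the initial forms of the elements in (c) lie in
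$\gr^0_wA$. They are $B$-eigenvectors by (b), and their ratios are
algebraically independent by (a). So $a_G(G/H)\ge c$ by
Proposition~\ref{formula}, and equality holds by Theorem~\ref{anychar}.

Conversely, if $a_G(G/H)=c$, then there is an admissible contraction $w$
with a $c$-frame in $\gr_w^0A$. By Lemma~\ref{red}, after raising to a
power this frame lifts to $B_L$-eigenvectors $f_0,\dots,f_c\in A$. They
satisfy (c). The residues of the ratios $f_i/f_0$ are algebraically
independent, so $w$ is trivial on the field generated by these ratios.
The field $K^{B_L}$ is algebraic over it, whence (a).
\end{proof}

From now on the characteristic is zero. We recall the description of
\emph{central} valuations, i.e.\ of $L$-invariant $\QQ$-valued valuations
trivial on $K^{B_L}$. The value of a central valuation on a
$B_L$-eigenfunction in $K$ is a linear function $\nu$ of its weight. The
$L$-module $A_{\ge s}$ is generated by its highest vectors, so
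\begin{equation}\label{filt}
A_{\ge s}=\bigoplus_{\nu(\lambda)\ge s}A_\lambda .
\end{equation}
This filtration is multiplicative if and only if $\nu$ satisfies (C1).
Conversely, for every $\nu$ satisfying (C1), formula~\eqref{filt} defines
a central valuation $w_\nu$. For finitely generated algebras see
\cite[\S4]{at}; the algebra $A$ is a directed union of finitely generated
$L$-subalgebras.

\begin{proof}[\bf Proof of Theorem~\ref{modal}]
By Theorem~\ref{anychar}, it suffices to show that the valuations in
Proposition~\ref{levi} are exactly the $w_\nu$ with critical $\nu$. By
(a), each of them has the form $w_\nu$, where $\nu$ satisfies (C1). The
group $G^u=\exp\g^u$ preserves~\eqref{filt} and acts trivially on the
associated graded algebra if and only if $\g^uA_{\ge s}\subseteq A_{>s}$
for all $s$. This is (C2). Given this, admissibility is (C3), and (c)
is~(C4).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
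By Theorem~\ref{closed}, case (1) consists of the affinely closed spaces.
For any other space, Theorem~\ref{modal} shows that the non-negative
integer $a_G(G/H)$ vanishes exactly in cases (2) and~(3).
\end{proof}

\begin{remark}\label{signs}
Conditions (C3) and (C4) hold whenever $\nu$ takes values of both signs
on $\Xi_+$. Indeed, a full weight $\lambda$ exists because $A$ contains a
$c$-frame for $L$. All weights $k\lambda+\mu$, where $k\ge1$ and
$\mu\in\Xi_+$, are then full, and $\nu$ vanishes on one of them.
\end{remark}

\section{Actions of one-dimensional tori.}\label{tori}

To obtain a torus from a critical function, we average the function over
the little Weyl group. Steps 1 and 2 of the next proof reproduce, in the
form we need, Knop's construction of this group~\cite{kn2}. The
additional point is that averaging preserves condition~(C2).

\begin{lemma}\label{average}
Suppose that $\nu$ satisfies {\rm(C1)--(C3)}. Then there is a linear
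function $\nu_0:\Xi\to\QQ$ which vanishes on all tails and satisfies
{\rm(C2)} and {\rm(C3)}.
\end{lemma}

\begin{proof}
Identify $\fl$ with $\fl^*$ and $\ft$ with $\ft^*$ by a non-degenerate
invariant symmetric form. Let $\fa\subseteq\ft$ be the span of $\Xi$, and
let $M$ be its centralizer in $L$. As $\fa$ is spanned by dominant
weights, $P=MB_L$ is a parabolic subgroup of $L$ with Levi factor $M$. Let
$Q$ be its unipotent radical. Every highest vector of $A$ is a
$P$-eigenvector, and $A^Q$ is spanned by highest vectors.

Let $W$ be the Weyl group of $L$. Remove from $\fa$ all its proper
subspaces of the form $\fa\cap\tau\fa$, $\tau\in W$, or $\fa\cap\ker\rho$,
where $\rho$ is a root. The remaining open set $\fa^\circ$ consists of the
$\alpha\in\fa$ such that $L_\alpha=M$ and $l\alpha\in\fa$ only for
$l\in N_L(\fa)$. The adjoint action gives an isomorphism
$Q\times\fa^\circ\to\fa^\circ+\fq$.

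\emph{Step 1.} Let $\Omega$ be the total space of the cotangent bundle of
$G/H$, and let $\Phi:\Omega\to\fl$ be the moment map,
$\langle\Phi(d_x\phi),\eta\rangle=(\eta\phi)(x)$. For a highest vector
$f\in A_\lambda$, the form $d\log f$ is $P$-invariant, and
$\Phi(d_x\log f)\in\lambda+\fq$ whenever $f(x)\ne0$. Let $C\subseteq\Omega$
be the closure of the union of the graphs of all these forms. It is
$P$-stable, and $\Phi(C)\subseteq\fa+\fq$.

Choose a transcendence basis $f_1,\dots,f_k$ of $K^Q=\Quot A^Q$ consisting
of highest vectors. By Rosenlicht's theorem, $k\ge n-\dim Q$. Over a dense
open set the forms $d\log f_i$ span a subbundle of rank $k$. Each
$d\log f$ is a rational section of this subbundle, and the graphs
corresponding to monomials in the $f_i$ are dense in it. Hence $C$ is
irreducible, is stable under scalar multiplication in the fibers, and has
dimension $n+k$.

Since $\Xi_+$ is dense in $\fa$, the open set
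$C^\circ=C\cap\Phi^{-1}(\fa^\circ+\fq)$ is non-empty. We have
$$
C^\circ\cong Q\times\Sigma,\qquad\text{where }
\Sigma=C\cap\Phi^{-1}(\fa^\circ).
$$
So $\Sigma$ is irreducible and $M$-stable, and
$\dim\Sigma\ge2n-2\dim Q=\dim\Omega-\dim L/M$. On the other hand, the map
$L\times_{N_L(\fa)}\Phi^{-1}(\fa^\circ)\to\Omega$ is injective, and
$N_L(\fa)/M$ is finite. It follows that $\Sigma$ is an irreducible
component of $\Phi^{-1}(\fa^\circ)$, and that the morphism
$L\times_{M_1}\Sigma\to\Omega$ is birational, where $M_1$ is the stabilizer
of $\Sigma$ in $N_L(\fa)$.

\emph{Step 2.} Every element of the finite group $\Gamma=M_1/M$ has a
representative normalizing $T$. Hence $\Gamma$ acts on $\Xi\otimes\QQ$,
and we may put
$$
\nu_0=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\gamma\nu .
$$
Regard $\nu_0$ as a linear function on $\fa$. The function
$\nu_0\circ\Phi$ on $\Sigma$ is $M_1$-invariant, so it defines an
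$L$-invariant rational function $\theta$ on $\Omega$. Since $\kk[\ft]$ is
integral over $\kk[\ft]^W\cong\kk[\fl]^L$, the function $\theta$ is
integral over $\Phi^*\kk[\fl]^L$, and therefore regular. It is homogeneous
of degree one along the fibers, so it is a vector field on $G/H$.

On $C^\circ$, and hence on $C$, the function $\theta$ is the value of
$\nu_0$ on the $\fa$-component of $\Phi$. Thus $\theta f=\nu_0(\lambda)f$
for highest vectors $f\in A_\lambda$, and by invariance for all
$f\in A_\lambda$. The Leibniz rule shows that $\nu_0$ vanishes on tails.
In particular, $\nu_0$ defines a grading of the algebra $A$.

\emph{Step 3.} For a non-zero $L$-submodule $E\subseteq\kk[\Omega]$, let
$\Pi(E)$ be the set of $T$-weights of $E|_\Sigma$. It is non-empty because
$L\Sigma$ is dense in $\Omega$. We claim that $\Pi(E)\subseteq\Xi$, and
that for any linear function $\nu'$ satisfying (C1) and any $\e\in\QQ$:
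\begin{quote}
$(*)$\quad if $w_{\nu'}(\psi(d\log f))\ge\e$ for all $\psi\in E$ and all
highest vectors $f\in A$, then $\nu'\ge\e$ on $\Pi(E)$.
\end{quote}

Let $f$ be a highest vector of weight $\lambda\in\fa^\circ$. For
$f(x)\ne0$, define $q(x)\in Q$ by $\Phi(d_x\log f)=q(x)\lambda$, and put
$$
s_f(x)=q(x)^{-1}d_x\log f\in\Sigma .
$$
The map $s_f$ is $Q$-invariant and $T$-equivariant. The graphs of these
forms $d\log f$ are dense in $C^\circ$, so the union of the images of the
maps $s_f$ is dense in $\Sigma$. Given $\beta\in\Pi(E)$, we can therefore
find $\psi\in E$ of weight $\beta$ and $f$ such that $\psi\circ s_f\ne0$.
This function lies in $A^Q[f^{-1}]$ and has weight $\beta$, so it is a
$B_L$-eigenfunction. Hence $\beta\in\Xi$ and
$w_{\nu'}(\psi\circ s_f)=\nu'(\beta)$.

Write $q\psi=\sum a_j(q)\psi_j$ for $q\in Q$, where $a_j\in\kk[Q]$ and
$\psi_j\in E$. Then
$$
\psi\circ s_f=\sum a_j(q(x))\,\psi_j(d\log f).
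$$
As the orbit map $Q\to\lambda+\fq$ is an isomorphism, each $a_j(q(x))$ is a
polynomial in the functions $\eta f/f$, $\eta\in\fl$. The valuation
$w_{\nu'}$ is non-negative on these functions. This proves $(*)$.

The set $\Pi(E)$ is $\Gamma$-stable, since $M_1$ preserves both $E$ and
$\Sigma$. Suppose that the hypothesis of $(*)$ holds for the pair
$(\nu,\e)$ and also for the pair $(-\nu_0,-d)$. Then for $\beta\in\Pi(E)$
\begin{equation}\label{ineq}
d\ge\nu_0(\beta)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\nu(\gamma\beta)\ge\e .
\end{equation}
Taking $E=A_\mu$, $\e=\nu(\mu)$ and $d=\nu_0(\mu)$, we get $\nu_0\ge\nu$ on
$\Xi_+$. So $\nu_0$ satisfies (C3).

Finally, let $d$ be the value of $\nu_0$ on some shift, and let $\e>0$ be
the minimum of $\nu$ on the shifts. The components of degree $d$ of the
derivations $\xi\in\g^u$ of the graded algebra $A$ form a non-zero
$L$-module $E$ of vector fields on $G/H$. For $\psi\in E$ and a highest
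vector $f\in A_\lambda$ we have $\psi(d\log f)=\psi f/f$. Here $\psi f$
lies in the sum of the components $A_{\lambda+\sigma}$, where $\sigma$ is
a shift with $\nu_0(\sigma)=d$. Thus \eqref{ineq} applies and gives
$d\ge\e>0$, which is~(C2).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{torus}]
Suppose that $a_G(G/H)=c$. Apply Lemma~\ref{average} to a critical
function, and rescale $\nu_0$ so that it takes integer values. Let
$s\in\kk^*$ act on $A_\lambda$ by $s^{\nu_0(\lambda)}$. This action
preserves every $L$-submodule of $A$, in particular the algebra of an
affine embedding and the ideal of its boundary. So it comes from an action
on $G/H$ commuting with $L$. It is trivial on $K^{B_L}$, which gives (T2),
while (T3) follows from (C2). By (C2) and (C3), the sum of the components
of positive degree is a non-zero $G$-submodule of $A$. Its elements vanish
at all $\kk^*$-fixed points and have no common zero on $G/H$. This
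proves~(T1).

Conversely, consider an action satisfying (T1)--(T3). If $G$ is reductive,
it gives a one-dimensional torus $H_1/H\subseteq N_G(H)/H$ with
$c(G/H_1)=c$. The inequality $a_G(G/H)\ge c(G/H_1)$, valid for any
observable $H$ by \cite[Lemma~6]{at}, completes the proof in this case.

Now let $G/H$ be affine. By (T2), the field $K^{B_L}$ is algebraic over
its subfield of $\kk^*$-invariants, so the connected group $\kk^*$ acts on
it trivially. Therefore $\kk^*$ acts on each $A_\lambda$ by a character
$s^{\nu(\lambda)}$. The function $\nu$ is linear and vanishes on tails,
and it is positive on shifts by (T3). It takes values of both signs on
$\Xi_+$. Otherwise every $\kk^*$-orbit would have a limit in the affine
variety $G/H$ as $s\to0$ or as $s\to\infty$, contrary to (T1). By
Remark~\ref{signs}, $\nu$ is critical.
\end{proof}

\begin{remark}
If $H$ is reductive, we may assume that $H\subseteq L$, and then
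$G/H\cong\g^u\times L/H$ as an $L$-variety. The action in
Theorem~\ref{torus} preserves all $L$-submodules of $A$. So it is the
product of a linear action, scalar on each isotypic component of $\g^u$,
and of a non-trivial one-parameter subgroup of $N_L(H)/H$.
\end{remark}

The first half of the proof works for all pairs $(G,H)$. The second half
does not, as the following example shows.

\begin{example}\label{counter}
Let $\dim V\ge3$. The group $G=SL(V)\ltimes V^*$ acts on $V\oplus V$,
where $\ell\in V^*$ sends $(x,y)$ to $(x,\,y+\ell(x)x)$. Linearly
independent pairs form an orbit $G/H$ with complement of codimension at
least two, so $A=\kk[V\oplus V]$. Let $\omega$ and $\omega'$ be the highest
weights of $V^*$ and $\bigwedge^2V^*$. The algebra spanned by highest
vectors is freely generated by a coordinate of $x$, a coordinate of $y$
and a $2\times2$ minor, of weights $\omega,\omega,\omega'$. Thus $c=1$,
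and the weight $0$ is not full.

The weight $2\omega-\omega'$ is a tail and $\omega$ is a shift. Conditions
(C1) and (C2) force $\nu(\omega')\ge2\nu(\omega)>0$, and then (C4) fails.
By Theorem~\ref{main}, $G/H$ has property {\AF}, i.e.\ $a_G(G/H)=c-1$.
Nevertheless, the action of $\kk^*$ given by the usual grading of $A$
satisfies (T1)--(T3).
\end{example}

\section{Group embeddings and solvable groups.}\label{appl}

\begin{proof}[\bf Proof of Corollary~\ref{group}]
For $H=\{e\}$ we have $c=\dim G-\dim B_L=\dim U$. Since $L\ne\{e\}$, the
space is not affinely closed. Left translations by a one-parameter
subgroup as in the statement satisfy (T1)--(T3).

Conversely, an action satisfying (T1)--(T3) is given by an integer-valued
linear function $\nu\ne0$ vanishing on tails. The algebra $A$ contains
$\kk[G/G^u]\cong\kk[L]$. There the product of two isotypic components
contains all simple summands of the tensor product of the corresponding
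simple modules. Hence $\Xi$ is the character lattice of $T$, and every
simple root is a tail. So $\nu$ is a central one-parameter subgroup of
$L$, and the action is by left translations. Condition (T3) says that the
weights of $\nu$ on $\g^u$ are positive. It remains to apply
Theorems~\ref{modal} and~\ref{torus}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{all}]
Suppose that $a_G(G)=0$ and that $G$ is neither unipotent nor a torus. By
Corollary~\ref{group}, $\dim U=1$ and there is no one-parameter subgroup
of the kind described there. If $G$ is reductive, it is then semisimple of
rank one. Otherwise $G=T\ltimes\Ga$, and $T$ must act trivially on~$\Ga$.

Conversely, orbits of unipotent groups on affine varieties are closed.
Tori and their products with $\Ga$ are covered by the theorem
of~\cite{po3} quoted in the introduction. All quasiaffine homogeneous
spaces of $SL(2)$ have property {\AF} by~\cite{po1}, see also
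\cite[Example~2]{at}.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{solv}]
Here $L=T$, and by Theorem~\ref{closed} the space $G/H$ is affinely closed
if and only if $HG^u=G$. Since the action is faithful,
$c=\dim G/H-\dim T$, the lattice $\Xi$ consists of all characters of $T$,
and the shifts are exactly the weights of $\g^u$. There are no tails. If a
critical function exists, these weights lie in an open half-space.

Conversely, suppose that they do and that $HG^u\ne G$. Some non-trivial
character $\chi$ of $G$ is trivial on $H$, so $\pm\chi\in\Xi_+$. Choose
$\nu$ positive on the weights of $\g^u$ and such that $\nu(\chi)\ne0$. It
is critical by Remark~\ref{signs}, and Theorem~\ref{modal} completes the
proof.
\end{proof}

\end{document}
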